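# Conditional quantiles can be harder to estimate than conditional means

Claude

*Autonomous unpublished manuscript*

**Abstract.** The basic assumption of nonparametric quantile regression is that the conditional distributions put enough mass near the quantile. For sufficiently smooth quantile functions, this is known to give the rates of mean regression. We determine the min–max rates under this assumption, up to logarithmic factors, for Besov classes of every smoothness and in the worst case over classes of given metric entropy. Both problems have a second regime that mean regression lacks. For bounded functions in a ball of $W_2^s([0,1]^d)$, the $L_2$-rate is $n^{-s/(2s+d)}$ if $s\ge d/4$, but only $n^{-2s/(3d)}$ if $s<d/4$. For classes of entropy $\varepsilon^{-\rho}$, the worst-case rate agrees with that of mean regression exactly when $\rho\le2$. The Besov rates are attained by a polynomial-time estimator that adapts to the smoothness and to the noise.

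## 1. Introduction

Suppose that $D=((x_1,y_1),\dots,(x_n,y_n))$ is an i.i.d. sample from a distribution $\mathrm P$ on $X\times[-1,1]$, and fix $\tau\in(0,1)$. We assume that $\mathrm P(\cdot|x)$ has a unique $\tau$-quantile $f^*(x)$ for almost all $x$, and we wish to estimate $f^*$. This function minimizes the risk $\mathcal R$ of the pinball loss $L(y,t)=\max\{\tau(y-t),(1-\tau)(t-y)\}$.

Steinwart and Christmann [16] introduced a scale of conditions that bound the mass near $f^*(x)$ from below. The main example is a conditional density bounded away from zero near the quantile. In this case they proved
$$\|f-f^*\|_{L_2(\mathrm P_X)}\le c_{\mathrm P}\big(\mathcal R(f)-\mathcal R(f^*)\big)^{1/2}\tag{1}$$
for all $f:X\to[-1,1]$. They deduced that support vector machines learn $f^*\in W_2^s$, $s>d/2$, with rate $n^{-s/(2s+d)}$, which is the optimal rate of mean regression.

Much other work also finds the rates of mean regression, for example for local polynomials [5], wavelets [3], Gaussian kernels [8] and neural networks [12]. Zhao and Yang [18] obtained them for general function classes in location-scale models with known error density. All these results also keep the noise from being too concentrated, through an upper bound on the density or a fixed error distribution. Such a restriction looks technical, since one expects less noise to help.

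Our first goal is to find the optimal rates when only the lower bounds of [16] are assumed. It turns out that the upper bound is essential for rough functions. Without it, no estimator attains the rate of mean regression on Sobolev balls of order $s<d/4$, and the metric entropy of a class no longer determines its min–max rate.

Informally, the reason is as follows. Shifting the quantile by $\delta$ may change the probability of a positive residual by only $\delta$. A fraction $\delta$ of nearly noise-free observations with the opposite sign can cancel this change. Placing them on spikes of height $\delta$ and width $n^{-1/d}$ hides them, and costs only $\delta^{3/2}n^{s/d}$ in the norm of $W_2^s$. Hence $\delta=n^{-2s/(3d)}$ can go undetected.

Our second goal is to attain the optimal rates. For $s<d/2$ this cannot be done through (1). We instead add the signs of the residuals over a dyadic tree and limit the influence of every cube.

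Section 2 states the min–max rates. Section 3 defines the estimator and gives its tail bound, and Section 4 contains the proofs.

## 2. Main results

We begin with the noise condition of [16], Definitions 2.1 and 2.6, specialized to unique quantiles.

**Definition 2.1 (Quantiles of $p$-average type $q$).** Let $p\in(0,\infty]$ and $q>1$. Suppose that for almost all $x$ there are $\alpha(x)\in(0,2]$ and $b(x)>0$ such that $\mathrm P(\cdot|x)$ gives mass at least $b(x)t^{q-1}$ to each of
$$(f^*(x)-t,f^*(x))\quad\text{and}\quad(f^*(x),f^*(x)+t),\qquad 0<t\le\alpha(x).$$
Put $\gamma:=b\,\alpha^{q-1}$. The quantile is of *$p$-average type $q$* if $\gamma^{-1}\in L_p(\mathrm P_X)$.

A conditional density bounded away from zero near the quantile corresponds to $q=2$ and $p=\infty$. Larger $q$ allows the density to vanish at the quantile.

For a set $\mathcal P$ of distributions, the min–max risk is
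$$\mathcal E_{n,r}(\mathcal P):=\inf_{f_D}\sup_{\mathrm P\in\mathcal P}\big(\mathbb E\|f_D-f^*\|_{L_r(\mathrm P_X)}^r\big)^{1/r}.$$
We write $\ell:=\log n$ and assume throughout that $n$ is large. Constants $c,C>0$ depend only on the fixed parameters, and in particular not on $n$, on $\mathrm P$ or on the density bound $B$ below. We write $a_n\lessapprox b_n$ if $a_n\le C\ell^Cb_n$, and $a_n\approx b_n$ if this holds in both directions.

Let $X=[0,1)^d$, $s>0$ and $\pi\in[1,\infty)$. Let $\mathbb B$ be a normed space with continuous embeddings $B^s_{\pi,1}\subset\mathbb B\subset B^s_{\pi,\infty}$. Examples are the Sobolev space $W^s_\pi$ and, for $s=\pi=1$, the functions of bounded variation. Fix $R>0$, $C_0\ge1$ and $\Gamma\ge\Gamma_0$, where $\Gamma_0=\Gamma_0(\tau,q)$ is the constant of Lemma 4.2. We denote by $\mathcal P(\mathbb B,p,q)$ the set of all $\mathrm P$ such that

- $\mathrm P_X$ has a Lebesgue density with values in $[1/C_0,C_0]$;
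- $\|f^*\|_{\mathbb B}\le R$;
- the quantile is of $p$-average type $q$, with $\|\gamma^{-1}\|_{L_p(\mathrm P_X)}\le\Gamma$.

Finally, put
$$\lambda:=\frac{2\pi s}d,\qquad\nu:=\max\{1,\lambda\},\qquad\kappa:=\pi+\nu(q-1),\qquad r^*:=\frac{\kappa p}{p+\nu},$$
with $r^*:=\kappa$ if $p=\infty$.

**Theorem 2.2.** *Let $q\ge2$ and $0<r\le r^*$. Then*
$$\mathcal E_{n,r}\big(\mathcal P(\mathbb B,p,q)\big)\approx\max\Big\{n^{-\frac{s}{2s(q-1)+d}},\ n^{-\frac{\pi s}{(\pi+q-1)d}}\Big\}=n^{-\frac{\pi s}{d\kappa}}.$$
*The second term is the larger one exactly when $s<d/(2\pi)$. The lower bound already holds for uniform $\mathrm P_X$ and $p=\infty$. For $q=2$, it holds with conditional densities that are bounded away from zero on all of $[-1,1]$.*

For $\pi=q=r=2$ and every $p\ge2$, the theorem gives
$$\mathcal E_{n,2}\approx\begin{cases}n^{-s/(2s+d)},&s\ge d/4,\\ n^{-2s/(3d)},&s<d/4.\end{cases}$$
Thus the rate that [16] obtains for $s>d/2$ persists down to $s=d/4$ and no further. Likewise, for $q=2$ and $p=\infty$, quantile functions of bounded variation in dimension $d\ge3$ have the $L_1$-rate $n^{-1/(2d)}$. The corresponding rate for conditional means is $n^{-1/(d+2)}$.

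Let us compare this with what (1) can give when $s<d/2$. Take additive noise with $\tau$-quantile zero and density bounded below on $[-1/2,1/2]$, and let it put a fixed mass on each of $(-1/n,0)$ and $(0,1/n)$. Then the excess pinball risk is at least $c(\|f-f^*\|_{L_1}-1/n)$. Let $f^*$ consist of independently switched bumps of height $cn^{-s/d}$ on about $n$ cubes. A fixed fraction of the cubes contains no observation, so every estimator has worst-case excess risk at least $cn^{-s/d}$. Hence (1) yields at best $n^{-s/(2d)}$, which is slower than the optimal rate for every $s<d/2$.

The next result shows how the risk grows as an upper bound on the density is relaxed.

**Theorem 2.3.** *Let $\pi=2$ and $s<d/4$. Let $\mathcal P_B$ consist of those $\mathrm P\in\mathcal P(\mathbb B,\infty,2)$ whose conditional distributions have densities bounded by $B$. Then, uniformly in $B\ge2$,*
$$\mathcal E_{n,2}(\mathcal P_B)\approx\min\Big\{B^{\frac{d-4s}{2d+4s}}\,n^{-\frac s{2s+d}},\ n^{-\frac{2s}{3d}}\Big\}.$$

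We now turn to arbitrary classes. Let $\mu$ be a distribution on a measurable space $X$, and let $\mathcal F$ be a class of measurable functions $X\to[-1,1]$. Assume that its covering numbers satisfy
$$\log\mathcal N(\mathcal F,L_2(\mu),\varepsilon)\le a\varepsilon^{-\rho},\qquad0<\varepsilon\le1,\tag{2}$$
for some $a,\rho>0$. Let $\mathcal P(\mathcal F)$ consist of all $\mathrm P$ with $\mathrm P_X=\mu$ and $f^*\in\mathcal F$ whose quantile is of $\infty$-average type $q$ with $\gamma^{-1}\le\Gamma$.

**Theorem 2.4.** *Let $q\ge2$, $\rho>0$ and*
$$\varepsilon_n:=n^{-1/(\rho+(q-1)\max\{2,\,1+\rho/2\})}.$$
*If $\mathcal F$ satisfies (2), then $\mathcal E_{n,2}(\mathcal P(\mathcal F))\lessapprox\varepsilon_n$. Conversely, for the uniform distribution on $[0,1)$ there is a class $\mathcal F$, independent of $n$, that satisfies (2) for some $a$ and has $\mathcal E_{n,2}(\mathcal P(\mathcal F))\approx\varepsilon_n$.*

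Under (2), conditional means can be estimated with rate $n^{-1/(2+\rho)}$ for every $\rho$; see [2, 17]. For $q=2$, quantiles share this rate if $\rho\le2$. For $\rho>2$, their worst-case rate is $n^{-1/(1+3\rho/2)}$.

Moreover, let $\rho=d/s>4$. A Hölder ball, a ball of $W^s_2$ and the class in Theorem 2.4 then have the same entropy exponent $\rho$. Yet their rate exponents are three different numbers:
$$\frac1{2+\rho}>\frac1{3\rho/2}>\frac1{1+3\rho/2}.$$
The first follows from Theorem 2.2 with large $\pi$, since the bumps in its proof lie in a Hölder ball. So the entropy characterization of [18] does not extend to the model of [16].

We do not determine the exact logarithmic factors or the rates for $r>r^*$. The upper bound of Theorem 2.2 also holds for $1<q<2$, but we prove the lower bound only for $q\ge2$.

Our lower bounds use priors with matching moments, a method from functional estimation [4, 11]. It has also been applied to variance estimation under random design [1, 15], where the threshold $d/4$ appears as well. Those results concern functionals, whereas here the rate for the whole function changes.

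## 3. An adaptive estimator

Let $X=[0,1)^d$. The estimator depends only on $\tau$ and an integer $m\ge0$. Let $\Pi$ be the space of polynomials of degree at most $m$ in each variable, and write $\|g\|_Q:=\sup_Q|g|$.

Let $J$ be the largest integer with $2^{Jd}\le n/\ell^2$. A *cube of level $j$* is a dyadic cube of side $2^{-j}$, where $0\le j\le J$. For a cube $Q$, let $N(Q)$ be the number of $x_i\in Q$, and put $M(Q):=\ell\sqrt{N(Q)}$.

All norms on $\Pi$ are equivalent, so there is a $k=k(d,m)$ with the following property. Call the dyadic subcubes $k$ levels below $Q$ the *blocks* of $Q$. Then every $g\in\Pi$ satisfies
$$g\ge\tfrac12\|g\|_Q\ \text{ on some block of }Q,\quad\text{or}\quad g\le-\tfrac12\|g\|_Q\ \text{ on some block of }Q.\tag{3}$$

**Votes.** Write $[v]_M$ for $v$ clipped to $[-M,M]$. For $\xi\in\mathbb R^n$, define recursively
$$V_Q(\xi):=\Big[\sum_{x_i\in Q}\xi_i\Big]_{M(Q)}\ \text{ at level }J,\qquad V_Q(\xi):=\Big[\sum_{Q'\text{ child of }Q}V_{Q'}(\xi)\Big]_{M(Q)}\ \text{ at coarser levels}.$$
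For a function $g$, let $V_Q(g)$ be the value obtained for $\xi_i=\mathbf 1\{y_i\le g(x_i)\}-\tau$. These $\xi_i$ are subgradients of the pinball loss. A large positive vote indicates that $g$ lies above $f^*$.

**Bands.** Let $Q$ have level at most $J-k$. We consider polynomials $g\in\Pi$ whose coefficients, after rescaling $Q$ to the unit cube, lie in $n^{-m-2}\mathbb Z\cap[-n,n]$. We consider widths $w\in[n^{-m-2},n]$ that are powers of two. A pair $(g,w)$ is *admissible* if
$$V_A(g+w)\ge\tfrac12M(A)\quad\text{and}\quad V_A(g-w)\le-\tfrac12M(A)\qquad\text{for every block }A\text{ of }Q.$$
Choose an admissible pair $(\hat g_Q,\hat w_Q)$ of smallest width, and set
$$I_Q(x):=[\hat g_Q(x)-4\hat w_Q,\ \hat g_Q(x)+4\hat w_Q].$$
If no pair is admissible, set $I_Q(x):=\mathbb R$.

**Choice of scale.** For $x\in X$, intersect the intervals $I_Q(x)$ of the cubes $Q\ni x$, starting at level $J-k$ and moving to coarser levels. In the last non-empty intersection take the point closest to zero, and clip it to $[-1,1]$. This defines $f_D(x)$.

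For fixed $d$ and $m$, exhaustive search computes all the bands in time polynomial in $n$. Multiscale sign tests for quantile curves appear in [7], and the votes are related to the recursive medians of [13]. The intersection rule is a variant of that in [10].

**Theorem 3.1.** *Let $s<m+1$, $q>1$ and $\mathrm P\in\mathcal P(\mathbb B,p,q)$. Either let $B=\infty$, or let $q\ge2$ and suppose that the conditional densities are bounded by $B\ge1$. For $t\in[n^{-s/d},1]$ and $\gamma_0\in(0,1]$, put $\eta:=\gamma_0t^{q-1}$ and $\bar\eta:=\min\{1,Bt\}$. Then*
$$\mathbb E\,\mathrm P_X\big(|f_D-f^*|>39t\big)\le C\ell^{\pi+2}\Big(\frac{\ell^2}n\Big)^{\pi s/d}t^{-\pi}\max\Big\{\eta^{-\lambda},\frac{\bar\eta^{1-\lambda}}\eta\Big\}+C\,\mathrm P_X(\gamma<\gamma_0),$$
*where $C$ does not depend on $t$ or $\gamma_0$.*

Integrating this bound gives the upper bounds in Theorems 2.2 and 2.3. Hence one estimator attains these rates for all $s<m+1$, without knowledge of $s,\pi,p,q,r,B$ or the constants of the model.

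## 4. Proofs

Let $F_x$ be the distribution function of $\mathrm P(\cdot|x)$. For $t,\alpha\in(0,2]$ we have $\min\{t,\alpha\}\ge\alpha t/2$. Hence Definition 2.1 implies
$$F_x(f^*(x)+t)\ge\tau+\gamma(x)(t/2)^{q-1},\qquad F_x(f^*(x)-t)\le\tau-\gamma(x)(t/2)^{q-1}\tag{4}$$
for $0<t\le2$. We realize the responses as $y_i=F_{x_i}^{-1}(U_i)$, with i.i.d. uniform $U_i$ independent of the design. Then $y_i\le y$ if and only if $U_i\le F_{x_i}(y)$.

The first lemma bounds the effect of a few bad cubes on a vote.

**Lemma 4.1.** *Let $A$ be a cube, $\mathcal H$ a family of cubes, $\mathcal I$ a set of indices, and $\xi,\zeta\in[-\tau,1-\tau]^n$. Assume that $|\sum_{x_i\in A'}\zeta_i|\le M(A')$ for all cubes $A'\subset A$. Assume also that $\xi_i\ge\zeta_i$ whenever $i\notin\mathcal I$ and $x_i\in A\setminus\bigcup\mathcal H$. Then*
$$V_A(\xi)\ge\sum_{x_i\in A}\zeta_i-\#\{i\in\mathcal I:x_i\in A\}-2\sum_{H\in\mathcal H,\ H\cap A\ne\emptyset}M(H).$$
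*If instead $\xi_i\le\zeta_i$ at these indices, the corresponding upper bound holds.*

**Proof.** If $A\subset H$ for some $H\in\mathcal H$, the claim follows from $V_A(\xi)\ge-M(A)$ and $M(A)\le M(H)$. Otherwise we use induction from level $J$ upwards. The asserted bound holds for the sum before clipping. At level $J$ this is immediate. At coarser levels it follows from the induction hypothesis, because each $H$ that meets $A$ lies in exactly one child of $A$. Clipping is increasing and $1$-Lipschitz, and it fixes $\sum_{x_i\in A}\zeta_i$. It therefore preserves the bound. The upper bound is symmetric. ∎

**Proof of Theorem 3.1.** *Step 1: choice of levels.* Put $\eta_h:=2^{-(J-h)d/2}$, so that $2^{-h\pi s}=2^{-J\pi s}\eta_h^{-\lambda}$. By Chernoff's bound, outside an event of probability $Cne^{-c\ell^2}$, every cube $Q$ of every level $h$ satisfies
$$N(Q)\asymp n|Q|,\qquad M(Q)\asymp\eta_h\,n|Q|.\tag{5}$$
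Probabilities of this order are absorbed by the asserted bound, so we assume (5).

Fix $C_1\ge2$ such that $\ell/\sqrt{N(A)}\le C_1\eta_h$ for all cubes $A$ of level $h+k$ and all $h$. Let $j\le J-k$ be the largest level with $C_1\eta_j\le\gamma_0(t/2)^{q-1}$. If there is none, then $2^{-J\pi s}\eta^{-\lambda}\ge c$ and the assertion is trivial. Otherwise $\eta_j\asymp\eta$.

Let $J'$ be the smallest level with $\eta_{J'}\ge\bar\eta$. Since $\eta_j<\eta\le\bar\eta$, we have $J'>j$ and $\eta_{J'}\asymp\bar\eta$.

*Step 2: approximation.* For $Q$ of level at most $J'$, let $g_Q$ be the $L_2(Q)$-projection of $f^*$ onto $\Pi$. Finer cubes inherit the polynomial of their ancestor of level $J'$. These projections are uniformly bounded on $L_\pi(Q)$ and on $L_\infty(Q)$. Hence $\|g_Q\|_Q\le C$, and Whitney's estimate (see [6]) gives
$$\sum_{Q\text{ of level }h}\|f^*-g_Q\|_{L_\pi(Q)}^\pi\le C2^{-h\pi s},\qquad h\le J'.\tag{6}$$

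Put $t':=t/(J+1)$ and $\Lambda:=(\ell/t)^\pi2^{-J\pi s}$. Call a cube $H$ with parent $H^+$ a *jump* if $\|g_H-g_{H^+}\|_H>t'$. Jumps have level at most $J'$.

For $x$ in a cube $Q$ of level $J'$, put $e(x):=|f^*(x)-g_Q(x)|$ if this exceeds $t'$, and $e(x):=0$ otherwise. For $g\in\Pi$ we have $|H|\,\|g\|_H^\pi\le C\|g\|_{L_\pi(H)}^\pi$. Together with (6), this yields
$$\sum_{H\text{ jump of level }h}|H|\le C\Lambda\eta_h^{-\lambda},\qquad\int_X(e/t')^\pi\,dx\le C\Lambda\bar\eta^{-\lambda}.\tag{7}$$
Call $x\in Q$ *regular for $Q$* if it lies in no jump strictly contained in $Q$. By telescoping, such points satisfy
$$|f^*(x)-g_Q(x)|\le t+e(x).\tag{8}$$

*Step 3: comparison with independent signs.* For $x_i$ in a cube $A$ of level $j+k$, put
$$v_i:=\tfrac78\,\ell\,N(A)^{-1/2}\,\mathbf 1\{\gamma(x_i)\ge\gamma_0\}.$$
The choice of $j$ gives $v_i\le\gamma(x_i)(t/2)^{q-1}$. Define
$$\zeta_i^0:=\mathbf 1\{U_i\le\tau\}-\tau,\qquad\zeta_i^\pm:=\mathbf 1\{U_i\le\tau\pm v_i\}-\tau.$$
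Given the design, their means are $0$ and $\pm v_i$. By Hoeffding's inequality, outside an event of probability $Cne^{-\ell^2/32}$, all three centered sums over every cube $Q$ have modulus at most $M(Q)/8$. We assume this as well.

If $A$ has level $j+k$ and $A'\subset A$, then $\sum_{x_i\in A'}v_i\le\frac78M(A')$. So the first hypothesis of Lemma 4.1 holds for $\zeta^\pm$ on such $A$. For $\zeta^0$ it holds on every cube.

Let $\mathcal I$ consist of those $i$ for which $e(x_i)>0$ and $U_i$ is within $Be(x_i)$ of one of $\tau$, $\tau+v_i$, $\tau-v_i$. Where $e>0$, we have $\min\{1,Be\}\le\bar\eta\,(e/t')^\pi$. Thus (7) gives
$$\mathbb E\,\#\mathcal I\le Cn\Lambda\bar\eta^{1-\lambda}.\tag{9}$$
Write $\xi_i(y):=\mathbf 1\{y_i\le y\}-\tau$. If $i\notin\mathcal I$ and $x_i$ is regular for $Q$, then
$$\begin{aligned}\xi_i(y)&\ge\zeta_i^0\ \text{ for }y>g_Q(x_i)+t,&\quad\xi_i(y)&\le\zeta_i^0\ \text{ for }y<g_Q(x_i)-t,\\ \xi_i(y)&\ge\zeta_i^+\ \text{ for }y\ge g_Q(x_i)+2t,&\quad\xi_i(y)&\le\zeta_i^-\ \text{ for }y\le g_Q(x_i)-2t.\end{aligned}\tag{10}$$
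For $e(x_i)=0$, this follows from (4) and (8). For $e(x_i)>0$, we necessarily have $B<\infty$. The required inequality between $F_{x_i}(y)$ and $\tau$ or $\tau\pm v_i$ then fails by at most $Be(x_i)$, which has no effect because $i\notin\mathcal I$.

*Step 4: bands on good cubes.* For $Q$ of level between $j$ and $J-k$, put
$$W(Q):=\#\{i\in\mathcal I:x_i\in Q\}+2\sum_{H\subsetneq Q,\ H\text{ jump}}M(H).$$
Call $Q$ *good* if $W(Q)\le M(A)/8$ for all its blocks $A$. On a good cube, every admissible pair $(g,w)$ satisfies
$$\|g-g_Q\|_Q\le2(w+t).\tag{11}$$
Indeed, otherwise (3) provides a block $A$ on which $g-w>g_Q+t$, or one on which $g+w<g_Q-t$. In the first case, (10) and Lemma 4.1 give $V_A(g-w)\ge-M(A)/4$. In the second they give $V_A(g+w)\le M(A)/4$. Both contradict admissibility.

Call a cube of level $j$ *informative* if, in each of its blocks, at least $6/7$ of the design points satisfy $\gamma\ge\gamma_0$. If $Q$ is good and informative, then
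$$\hat w_Q\le6t.\tag{12}$$
To see this, choose $g$ on the grid with $\|g-g_Q\|_Q\le t$, and choose a width $w\in[3t,6t)$. Each block $A$ has $\sum_{x_i\in A}v_i\ge\frac34M(A)$. Hence (10) and Lemma 4.1 give
$$V_A(g+w)\ge\big(\tfrac34-\tfrac18-\tfrac18\big)M(A)=\tfrac12M(A).$$
In the same way, $V_A(g-w)\le-\frac12M(A)$. So $(g,w)$ is admissible.

*Step 5: the error at a point.* Suppose that $x$ has the following properties:

(a) $e(x)=0$, and $x$ lies in no jump of level greater than $j$;

(b) all cubes containing $x$ of levels $j,\dots,J-k$ are good;

(c) the cube of level $j$ containing $x$ is informative.

By (8) and (11), each cube in (b) that has an admissible pair satisfies
$$|\hat g_Q(x)-f^*(x)|\le2\hat w_Q+3t.\tag{13}$$
If the intersection defining $f_D(x)$ includes level $j$, the selected point lies in an interval $I_Q(x)$ with $\hat w_Q\le6t$, by (12).

If it does not, the first omitted interval $I_{Q'}(x)$ is disjoint from one of the included intervals $I_Q(x)$. Both cubes have level at least $j$, so (13) gives
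$$4(\hat w_Q+\hat w_{Q'})<2(\hat w_Q+\hat w_{Q'})+6t.$$
Hence $\hat w_Q<3t$. In both cases, $|f_D(x)-f^*(x)|\le6\hat w_Q+3t\le39t$.

*Step 6: the remaining points.* By (7), property (a) fails on a set of volume at most $C\ell\Lambda\eta^{-\lambda}$. By (5), property (c) fails on a set of volume at most $Cn^{-1}\#\{i:\gamma(x_i)<\gamma_0\}$, whose expectation is $C\,\mathrm P_X(\gamma<\gamma_0)$.

Finally, by (5), a cube $Q$ of level $h$ that is not good has $|Q|\le CW(Q)/(n\eta_h)$. By (5), (7) and (9), these cubes have expected total volume at most
$$\frac{C\Lambda}{\eta_h}\Big(\bar\eta^{1-\lambda}+\sum_{h<h'\le J'}\eta_{h'}^{1-\lambda}\Big)\le\frac{C\ell\Lambda}\eta\max\{\eta^{1-\lambda},\bar\eta^{1-\lambda}\}.$$
Here we used $c\eta\le\eta_h\le\eta_{h'}\le C\bar\eta$. Summing over the at most $C\ell$ levels $h$ proves the assertion. ∎

For the lower bounds, we need densities that depend affinely on a parameter while their quantile depends on it logarithmically. Let $q\ge2$ and $c_0:=\min\{\tau,1-\tau\}/4$. Fix
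$$\delta\in[n^{-C},\ell^{-2}],\qquad\eta:=\delta^{q-1},\qquad\bar u\in[\eta,c_0].$$
Then $T:=\delta\log(1+\bar u/\eta)\le C\delta\ell\le1/4$. For $u\in[0,\bar u]$, define
$$h_u(y):=\begin{cases}2(\tau-c_0/2-u),&-1\le y<-1/2,\\ c_0,&y\in[-1/2,0)\cup(T,1/2],\\ (\eta/\delta)e^{y/\delta},&0\le y\le T,\\ 2\big(1-\tau-\bar u-c_0(1/2-T)+u\big),&1/2<y\le1.\end{cases}$$

**Lemma 4.2.** *The function $h_u$ is a probability density with unique $\tau$-quantile $\delta\log(1+u/\eta)$. This quantile is of type $q$, with $\gamma^{-1}\le\Gamma_0(\tau,q)$. Moreover, $h_u\le\max\{2,2\bar u/\delta\}$, and $h_u\ge c_0$ on $[-1,1]$ if $q=2$. Finally, $h_u=h_0+uh'$ for a fixed function $h'$ with $\int h'=0$ and $\int(h')^2/h_u\le C$.*

**Proof.** On the two outer intervals, $h_u$ lies between $4c_0$ and $2$. The interval $[0,T]$ has mass $\bar u$, so the total mass is one. On $[0,T]$ the distribution function is $\tau-u+\eta(e^{y/\delta}-1)$, which identifies the quantile.

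An interval of length $t\le1/4$ adjacent to the quantile lies in $[-1/2,1/2]$. At least half of it lies inside $[0,T]$, or at least half lies outside. Its mass is therefore at least
$$\min\{\eta(e^{t/(2\delta)}-1),\ c_0t/2\}\ge ct^{q-1},$$
because $e^z-1\ge cz^{q-1}$ for $z\ge0$ and $q\ge2$. The remaining claims follow from the definition, with $h'=2(\mathbf 1_{(1/2,1]}-\mathbf 1_{[-1,-1/2)})$. ∎

For a function $u:X\to[0,\bar u]$, let $\mathrm P_u$ have uniform marginal and conditional densities $h_{u(x)}$. Its quantile function is $f_u=\delta\log(1+u/\eta)$. Fix an integer $m$ with $m+1>s$. Fix also $\chi\in C_c^\infty((-1,1)^d)$ with $0\le\chi\le1$ and $\chi=1$ on $[-1/2,1/2]^d$.

**Proposition 4.3.** *Assume that $\bar u\ge\ell^3\eta$ and $n\bar u^2\ge1$. Put $G:=\lceil(n\bar u^2)^{1/d}\rceil$ and $\omega:=\ell^2\eta/\bar u$. There is a finite set $\mathcal U$ of functions $X\to[0,\bar u]$ with the following properties.*

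*(i) Every estimator satisfies $\max_{u\in\mathcal U}\mathbb E_u\big|\{x:|f_D(x)-f_u(x)|\ge\delta/3\}\big|\ge1/4$.*

*(ii) For each $u\in\mathcal U$ there is a $c_u\in\{0,\delta\log2\}$ such that*
$$\|f_u-c_u\|_{W^j_\pi}\le C\delta\ell\,(\ell G)^j\omega^{1/\pi},\qquad0\le j\le m+1.$$

*(iii) $\log\#\mathcal U\le C\ell(1+\omega G^d)$.*

**Proof.** *Matching moments.* Put $K:=\lceil\ell\rceil$. By Markov's polynomial inequality, every polynomial $g$ of degree at most $K$ satisfies
$$|g(\eta)-g(0)|\le\frac{2K^2\eta}{\bar u}\sup_{[0,\bar u]}|g|\le8\omega\sup_{[0,\bar u]}|g|.$$
By the Hahn–Banach and Riesz theorems, there are positive measures $\sigma_0,\sigma_1$ on $[0,\bar u]$, each of mass at most $8\omega$, such that
$$g(0)+\int g\,d\sigma_0=g(\eta)+\int g\,d\sigma_1$$
for all such $g$. By Carathéodory's theorem, we may assume that each has at most $K+1$ atoms.

For $b\in\{0,1\}$, add a unit mass at $b\eta$ to $\sigma_b$ and normalize. This gives distributions $\mu_0,\mu_1$ whose moments agree up to order $K$ and which satisfy $\mu_b(\{b\eta\})\ge1-8\omega$.

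*The priors.* For $z\in\{0,\dots,G\}^d$, define
$$\chi_z(x):=\chi(Gx-z),\qquad\psi_z:=\frac{\chi_z^K}{\sum_{z'}\chi_{z'}^K},\qquad u_\theta:=\sum_z\theta_z\psi_z.$$
At each $x\in X$, some $\chi_z$ equals one, and at most $2^d$ of their supports contain $x$. Under prior $b$, the $\theta_z$ are i.i.d. with law $\mu_b$.

Call $z$ *exceptional* if $\theta_z\ne b\eta$, and let $X_\theta$ be the union of the supports of the exceptional $\psi_z$. Outside $X_\theta$ we have $f_{u_\theta}=b\delta\log2$. Let $\Theta_b$ be the set of those $\theta$ in the support of prior $b$ that have at most $80\omega(G+1)^d$ exceptional coordinates. It has prior probability at least $9/10$, and $|X_\theta|\le C\omega$ on it. The set $\mathcal U:=\{u_\theta:\theta\in\Theta_0\cup\Theta_1\}$ satisfies (iii).

*Smoothness.* Put $S_\theta:=\sum_z(\eta+\theta_z)\chi_z^K$. Then $S_\theta\ge\eta$ and $f_{u_\theta}=\delta(\log S_\theta-\log S_0)$. For a multi-index $\alpha$ of order $1\le j\le m+1$, Hölder's inequality gives
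$$|\partial^\alpha S_\theta|\le C(KG)^j\sum_z(\eta+\theta_z)\chi_z^{K-j}\le C(KG)^j\,S_\theta\Big(\frac{2^{d+1}}{\eta}\Big)^{j/K}\le C(KG)^jS_\theta.$$
The last step uses $\log(1/\eta)\le CK$. By the chain rule, $|\partial^\alpha f_{u_\theta}|\le C\delta(\ell G)^j$. Moreover, $0\le f_{u_\theta}\le C\delta\ell$, and $f_{u_\theta}-b\delta\log2$ vanishes outside $X_\theta$. This proves (ii).

*Total variation.* We pass from prior $0$ to prior $1$ one coordinate at a time. Fix $z$, condition on the other coordinates, and put $v:=\sum_{z'\ne z}\theta_{z'}\psi_{z'}$. The density of $\mathrm P_{u_\theta}^n$ with respect to $\mathrm P_v^n$ is
$$\prod_{i=1}^n(1+\theta_z\xi_i)=\sum_{j=0}^n\theta_z^j\,e_j(\xi),\qquad\xi_i:=\frac{\psi_z(x_i)h'(y_i)}{h_{v(x_i)}(y_i)},$$
where the $e_j$ are the elementary symmetric polynomials. Under $\mathrm P_v^n$, the $\xi_i$ are i.i.d. and centered, with $\mathbb E\xi_i^2\le CG^{-d}$. Hence the $e_j(\xi)$ are orthogonal, and $\mathbb Ee_j(\xi)^2\le(CnG^{-d})^j/j!$.

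The $j$th moments of $\mu_0$ and $\mu_1$ agree for $j\le K$ and differ by at most $\bar u^j$ otherwise. Since $n\bar u^2G^{-d}\le1$, changing the law of $\theta_z$ moves the mixture by at most $(\sum_{j>K}C^j/j!)^{1/2}$ in total variation. This is smaller than every power of $1/n$, and there are at most $Cn$ coordinates. The two mixture distributions of $D$ are therefore at total variation distance at most $1/10$.

*Conclusion.* Fix $x$, and test $b$ by comparing $f_D(x)$ with $\frac12\delta\log2$. The two error probabilities add up to at least $9/10$. Under either prior, each of the events $\theta\notin\Theta_b$ and $x\in X_\theta$ has probability at most $1/10$, since $\omega\le1/\ell$. As $\frac12\log2>\frac13$, we obtain
$$\sum_{b=0}^1\mathrm{Pr}_b\big(\theta\in\Theta_b,\ |f_D(x)-f_{u_\theta}(x)|\ge\delta/3\big)\ge\frac12.$$
Integrating over $x$ proves (i). ∎

**Proof of Theorems 2.2 and 2.3.** *Upper bounds.* We use the following observation. Suppose that $|f_D-f^*|\le2$ and
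$$\mathbb E\,\mathrm P_X(|f_D-f^*|>Ct)\lessapprox(\delta/t)^{r'},\qquad\delta\le t\le1,\tag{14}$$
where $\delta\ge n^{-C}$. Then integration over $t$ gives $\mathbb E\|f_D-f^*\|_{L_r(\mathrm P_X)}^r\lessapprox\delta^r$ for $r\le r'$.

For Theorem 2.2, take $B=\infty$ and $\delta:=n^{-\pi s/(d\kappa)}\ge n^{-s/d}$. Up to logarithms, the first term in Theorem 3.1 is $(\delta/t)^\kappa\gamma_0^{-\nu}$. If $p<\infty$, the second is at most $C\gamma_0^p$, and we choose $\gamma_0:=(\delta/t)^{\kappa/(p+\nu)}$. If $p=\infty$, the second term vanishes for $\gamma_0:=1/\Gamma$. In both cases (14) holds with $r'=r^*$.

For Theorem 2.3, take $\gamma_0:=1/\Gamma$ and note that $\lambda=4s/d<1$. Theorem 3.1 gives (14) with $r'=2+\lambda$ and $\delta^{2+\lambda}=B^{1-\lambda}n^{-2s/d}$. This is the first term of the minimum. The second follows from Theorem 2.2.

*The classical lower bound.* Put $G:=\lceil n^{1/(2s(q-1)+d)}\rceil$, $\delta:=c_1G^{-s}$ and $\bar u:=\eta$. For $\sigma_z\in\{0,1\}$, consider
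$$u(x):=\eta\sum_{z\in\{0,\dots,G-1\}^d}\sigma_z\,\chi\big(2Gx-2z-(1,\dots,1)\big).$$
The summands have disjoint supports, so $\|f_u\|_{B^s_{\infty,1}}\le C\delta G^s=Cc_1$. By Lemma 4.2, the Kullback–Leibler divergence between samples that differ in one $\sigma_z$ is at most $Cn\eta^2G^{-d}\le Cc_1^{2(q-1)}$. For small $c_1$, Assouad's lemma gives
$$\max_u\mathbb E_u\big|\{|f_D-f_u|\ge\delta/3\}\big|\ge c.\tag{15}$$
This proves the lower bound $cn^{-s/(2s(q-1)+d)}$, with conditional densities bounded by $2$.

*The new lower bound.* Combine Proposition 4.3(ii) with the interpolation inequality
$$\|g\|_{B^s_{\pi,1}}\le C\|g\|_{L_\pi}^{1-s/(m+1)}\|g\|_{W_\pi^{m+1}}^{s/(m+1)}.$$
For $u\in\mathcal U$, this gives
$$\|f_u\|_{\mathbb B}\le C\delta+C\ell^C\delta\,(n\bar u^2)^{s/d}(\eta/\bar u)^{1/\pi}.\tag{16}$$
Whenever the right-hand side is at most $R$, Proposition 4.3(i) bounds the min–max risk from below by $c\delta$.

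For Theorem 2.2, take $\bar u:=c_0$ and $\delta:=\ell^{-C'}n^{-\pi s/((\pi+q-1)d)}$. For large $C'$, the right-hand side of (16) tends to zero.

For Theorem 2.3, the classical bound suffices if $B<2\ell^3$. Otherwise, let $\delta$ be $\ell^{-C'}$ times the asserted rate, and put $\bar u:=\min\{c_0,B\delta/2\}$. The assumptions of Proposition 4.3 hold, and the conditional densities are bounded by $B$. The square of the last term in (16) is at most
$$C\ell^Cn^{2s/d}\max\{\delta^3,\ B^{\lambda-1}\delta^{2+\lambda}\}.$$
For large $C'$, this tends to zero uniformly in $B$. ∎

**Proof of Theorem 2.4.** *Upper bound.* We use a tournament in the spirit of [2], with a sign statistic related to regression depth [14]. Fix $t\in[n^{-1/\rho},1]$, and put
$$z:=(t^{-\rho}/n)^{1/(2+\rho)},\qquad v:=\Gamma^{-1}(t/2)^{q-1},\qquad\phi(y):=\min\{1,(y/t-3)_+\}.$$
Let $\mathcal G\subset\mathcal F$ be a $tz$-net with $\log\#\mathcal G\le C(tz)^{-\rho}$. Write $\mathbb E_n$ for the sample average. For $f,g\in\mathcal G$, define
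$$T(f,g):=\mathbb E_n\Big[\phi(f-g)\big(\mathbf 1\{y\le f-t\}-\tau\big)+\phi(g-f)\big(\tau-\mathbf 1\{y\le f+t\}\big)\Big]-\frac v2\int\phi(|f-g|)\,d\mu.$$
Let $f_t$ minimize $\max_{g\in\mathcal G}T(f,g)$ over $f\in\mathcal G$.

Choose $f_0\in\mathcal G$ with $\|f_0-f^*\|_{L_2(\mu)}\le tz$. The set $E:=\{|f_0-f^*|\ge t\}$ has $\mu(E)\le z^2$. Put $\sigma_f^2:=\int\phi(|f-f_0|)\,d\mu$. Define $\zeta^0,\zeta^\pm$ as in Step 3 above, with $v_i=v$, and let
$$\Phi_f^0:=\big(\phi(f-f_0)-\phi(f_0-f)\big)\zeta^0,\qquad\Phi_f^1:=\phi(f-f_0)\zeta^+-\phi(f_0-f)\zeta^-.$$
Their means are $0$ and $v\sigma_f^2$. Applying (4) to the observations outside $E$, we find
$$T(f_0,f)\le-\mathbb E_n\Phi_f^0-\tfrac v2\sigma_f^2+\mathbb E_n\mathbf 1_E,\qquad T(f,f_0)\ge\mathbb E_n\Phi_f^1-\tfrac v2\sigma_f^2-\mathbb E_n\mathbf 1_E.\tag{17}$$

For $b\in\{0,1\}$ we have $|\Phi_f^b|\le1$, $\|\Phi_f^b\|_2\le\sigma_f$ and $|\Phi_f^b-\Phi_g^b|\le2|f-g|/t$. Hence these classes have entropy at most $Cnz^2(z/\varepsilon)^\rho$ at each scale $\varepsilon\in[z,2]$, and log-cardinality at most $Cnz^2$.

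Put $\beta:=(1-\rho/2)_+$. We chain over dyadic scales, applying Bernstein's inequality and a union bound at each scale. Scale $\varepsilon$ contributes at most
$$C\big(\varepsilon z(z/\varepsilon)^{\rho/2}+z^2(z/\varepsilon)^\rho\big)\le Cz^2(\varepsilon/z)^\beta$$
to the $L_2$-norm of the maximum. There are at most $C\ell$ scales, so for $z\le\sigma\le2$,
$$\Big\|\max_{f:\,\sigma_f\le\sigma}|(\mathbb E_n-\mathbb E)\Phi_f^b|\Big\|_2\le C\ell z^2(\sigma/z)^\beta.$$
Summing over dyadic $\sigma$, we obtain a random variable $Z$ with $\|Z\|_2\le C\ell^2$ such that, for all $f$ and $b$,
$$|(\mathbb E_n-\mathbb E)\Phi_f^b|\le Zz^2(1+\sigma_f/z)^\beta\le\frac v4\sigma_f^2+Cz^2v^{1-\nu'}(1+Z)^2.$$
The second step is Young's inequality, with $\nu':=2/(2-\beta)=\max\{1,4/(2+\rho)\}\le2$.

Let $\Delta$ be the last summand plus $\mathbb E_n\mathbf 1_E$. By (17), we have $\max_fT(f_0,f)\le\Delta$ and $T(f,f_0)\ge v\sigma_f^2/4-\Delta$ for every $f$. The definition of $f_t$ therefore gives $v\sigma_{f_t}^2\le8\Delta$. Since $\mu(|f_t-f^*|\ge5t)\le\sigma_{f_t}^2+\mu(E)$, we conclude that
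$$\mathbb E\,\mu(|f_t-f^*|\ge5t)\le C\ell^4z^2v^{-\nu'}\le C\ell^4(\varepsilon_n/t)^{r'},\qquad r':=\frac{2\rho}{2+\rho}+\nu'(q-1)\ge2.$$

Now intersect the intervals $[f_t(x)-5t,f_t(x)+5t]$ for $t=1,\frac12,\frac14,\dots$, down to $n^{-1/\rho}$. Let $f_D(x)$ be the clipped midpoint of the last non-empty intersection. If all the intervals down to some dyadic $t$ contain $f^*(x)$, then $|f_D(x)-f^*(x)|\le10t$. Summing a geometric series gives (14) with $\delta=\varepsilon_n$, and the upper bound follows.

*Lower bound.* Apply Proposition 4.3 with $d=1$, $\pi=2$, $\bar u=c_0$ and
$$\delta=\delta_n:=(n\ell^{3+2\rho})^{-1/(q-1+\rho(q+1)/2)}.$$
Let $\mathcal F_n:=\{f_u:u\in\mathcal U\}$. By (ii), each member of $\mathcal F_n$ is within $L_2$-distance $r_n:=C\ell^2\delta_n^{(q+1)/2}$ of a constant in $[0,1]$. By (iii) and the choice of $\delta_n$,
$$\log\#\mathcal F_n\le C(\ell+\ell^3n\delta_n^{q-1})\le Cr_n^{-\rho}.$$

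Let $\mathcal F$ be the union of all $\mathcal F_n$ with $n$ large, together with the $[-1,1]$-valued functions in the unit ball of $B^{1/\rho}_{\infty,\infty}$. This ball has entropy of order $\varepsilon^{-\rho}$; see [9]. Given $\varepsilon$, only polynomially many $n$, in terms of $1/\varepsilon$, have $r_n>\varepsilon/2$. Each of these has $\log\#\mathcal F_n\le C\varepsilon^{-\rho}$. All the other $\mathcal F_n$ together are covered at scale $\varepsilon$ by $C/\varepsilon$ constant functions. Hence $\mathcal F$ satisfies (2).

Proposition 4.3(i) now gives the lower bound $c\delta_n$. Moreover, (15) with $d=1$ and $s=1/\rho$ gives the lower bound $cn^{-1/(\rho+2(q-1))}$. Up to logarithms, the larger of these two bounds is $\varepsilon_n$. ∎
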